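# Suppression of Domain Walls and Monopoles at the End of Brane Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wrapped branes that annihilate at the end of inflation leave cosmic strings, but it is disputed whether they also leave domain walls and monopoles. We answer this for the Gaussian tachyon field of the linear stage, for any number $N$ of brane pairs and any wrapped space. The control parameter is $\epsilon=e^{-\lambda_1\xi^2/2}$, where $\lambda_1$ is the lowest Kaluza-Klein mass squared and $\xi$ is the correlation length. For small $\epsilon$, with probability one, no infinite domain of a second vacuum is thicker than a constant times $\epsilon\xi$. Monopoles carrying D$(p-2k)$-brane charge occur with probability at most $C\epsilon^{2k^2-3}$ per correlation volume. The leading law $\epsilon^5$ is attained on every flat torus when $N\ge2$, and the charge then sits on macroscopic string loops.

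Keywords: Brane Inflation, Tachyon Condensation, Cosmic String, Domain Wall, Monopole

## I. Introduction

Brane inflation [1] ends when branes meet antibranes and an open string tachyon condenses. The condensate traps lower-dimensional branes. Depending on how they wrap the compact dimensions, these appear in our universe as strings, walls or monopoles. Strings would be a welcome signal, while walls or abundant monopoles would rule out the model.

Sarangi and Tye [2] (see also [3]) argued that only strings form in quantity, because the wrapped dimensions are far smaller than the Hubble radius. They left open the level at which other defects appear.

Other authors have reached different conclusions. Majumdar and Davis [4] expected defects of every kind. Dvali and Vilenkin [5] excluded pointlike D$(p-2)$-branes and regarded walls as a dynamical question. Barnaby, Berndsen, Cline and Stoica [6] found string-scale correlation lengths in simulations, and concluded that wrapped branes inevitably produce walls and monopole-like relics. Further channels involve branes stretched between the parent branes [7] and loops that wind the compact space [8].

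To our knowledge, the production of walls and monopoles has not been determined as a function of the compactification size. We obtain the following.

- Topologically, D$(p-2k)$-brane charge requires $k$ singular values of the tachyon zero mode to be smaller than the Kaluza-Klein (KK) part of the field. This holds for any field configuration.
- Cosmologically, the small parameter is the relative KK amplitude $\epsilon$. It does not involve the Hubble radius. The conclusions of [2] and [6] describe its two limits.
- Below a nonzero value of $\epsilon$, the probability of a wall network with infinite domains of macroscopic thickness is exactly zero.
- Monopoles with D$(p-4)$, D$(p-6)$ and D$(p-8)$ charge are suppressed at least as $\epsilon^5$, $\epsilon^{15}$ and $\epsilon^{29}$.
- The exponent 5 is exact. For $N\ge2$, a string that nearly crosses itself can pinch off a loop carrying one unit of monopole charge.

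We treat coincident brane-antibrane stacks while the tachyon is still linear, and we neglect the gauge and bulk fields (on the latter, see [5,9]). These approximations lead to the ensemble (3) below, and our main results are theorems about it. The estimates of Section VI are not part of the theorems.

## II. Tachyon Condensation and Defect Charges

Take $N$ D$p$-branes and $N$ antibranes on $\mathbb R^3\times K$. Here $K$ is closed, connected and oriented, with dimension $p-3\ge1$. The Chan-Paton bundles are trivial and there are no Wilson lines. The tachyon is a smooth $N\times N$ complex matrix $T(x,z)$, with $x\in\mathbb R^3$ and $z\in K$. Daughter branes lie where $\det T=0$. Elsewhere $T$ takes values in $GL(N,\mathbb C)$, which retracts onto the vacuum manifold $U(N)$ [10].

Suppose that $T(x,z)$ is invertible for all $z$. We say that $x$ is in the *trivial vacuum* if $T(x,\cdot):K\to GL(N,\mathbb C)$ is null-homotopic, and in a *twisted vacuum* otherwise. A domain wall separates two homotopy classes, so it always borders a twisted vacuum.

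Let $S\subset\mathbb R^3$ be a closed connected surface in the trivial vacuum, and let $\Gamma$ be a $(2k-3)$-cycle of $K$, with $k\ge2$. The D$(p-2k)$-brane charge inside $S$ is

$$Q_k(S,\Gamma)=\int_{S\times\Gamma}{\rm ch}_k(T),\qquad {\rm ch}_k(T)=\frac{(k-1)!}{(2k-1)!\,(2\pi i)^k}\,{\rm Tr}\,(T^{-1}dT)^{2k-1}. \tag{1}$$

We call $S$ a *$k$-monopole* if this is nonzero for some $\Gamma$.

Write $T=A(x)+B(x,z)$, where $A$ is the average over $K$. Let $s_1\le\dots\le s_N$ denote singular values and $\|\cdot\|$ the operator norm. Define

$$\mathcal B_k=\{x:\ s_k(A(x))\le\sup_z\|B(x,z)\|\}, \tag{2}$$

with $\mathcal B_k$ empty for $k>N$. These sets shrink as $k$ grows.

**Lemma 1.**

(a) Every point outside $\mathcal B_1$ is in the trivial vacuum.

(b) Let $S$ be a closed connected curve or surface in the trivial vacuum that misses $\mathcal B_2$. Then $T$ on $S\times K$ is homotopic, through invertible matrices, to a map independent of $z$.

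(c) Every $k$-monopole meets $\mathcal B_k$.

By (b), such an $S$ detects no charge except that of D$(p-2)$-branes wrapping all of $K$, which are the cosmic strings of [2].

*Proof.* Put $T_u=A+uB$ for $0\le u\le1$. Outside $\mathcal B_1$ every $T_u$ is invertible, which gives (a).

Now let $S$ miss $\mathcal B_k$. We first reduce $T$ to a block of size at most $k-1$. Two eigenvalues of a Hermitian matrix coincide only in codimension three. So an arbitrarily small perturbation of $A^\dagger A$ over $S$ has a gap between its $(k-1)$-th and $k$-th eigenvalues. Its top $N-k+1$ eigenvectors span a bundle $W\to S$ on which

$$|Aw|>\sup_z\|B\|\,|w|\qquad(w\ne0).$$

For $k>N$ take $W=0$. In either case every $T_u$ is injective on $W$, and $V=W^\perp$ has rank $\nu\le k-1$.

The bundles $V$ and $(AW)^\perp$ have equal rank and first Chern class. Since $\dim S\le2$, they are isomorphic. Hence $A|_W$ extends to an invertible matrix $G_0(x)$. By homotopy lifting, $T_u|_W$ extends to an invertible $G_u(x,z)$ that starts at $G_0$. The matrix $G_1^{-1}T$ is the identity on $W$, so it is block triangular. Scaling its off-diagonal block to zero gives a homotopy

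$$T\simeq G_0(x)\,\big(1_W\oplus g(x,z)\big),\qquad g(x,z)\in GL(V_x).$$

For $k=2$, $g$ is a nowhere vanishing function. Since $H^1(S\times K;\mathbb Z)=H^1(S;\mathbb Z)\oplus H^1(K;\mathbb Z)$, it is homotopic to a product $g_1(x)g_2(z)$. In the trivial vacuum $\det T(x,\cdot)$ is null-homotopic, and so is $g_2$. This proves (b).

For (c), note that $Q_k$ is additive under products and vanishes for $G_0(x)$. Pull everything back along a map $S'\to S$ of degree $\nu$, with $S'$ a connected surface. This multiplies $Q_k$ by $\nu$. It also turns $V$ into $L\otimes\mathbb C^\nu$ for a line bundle $L$, so $g$ becomes a map $g'$ into $GL(\nu,\mathbb C)$. The Chern character is multiplicative, so

$$\nu\,Q_k=\int_{S'\times\Gamma}{\rm ch}_k(g')+\deg L\int_\Gamma{\rm ch}_{k-1}\big(g'(x,\cdot)\big).$$

The first term vanishes because ${\rm ch}_k$ is exact on $GL(\nu,\mathbb C)$ for $k>\nu$. The second vanishes because $T(x,\cdot)$ is null-homotopic. ∎

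## III. Cosmological Production of Defects

Let $\psi_\alpha$ be the real eigenfunctions of the Laplacian on $K$, with mean square one and eigenvalues $0=\lambda_0<\lambda_1\le\dots$. Let $-m^2(t)$ be the tachyon mass squared, with $m$ much larger than the Hubble rate $H$.

During the linear stage the amplified vacuum fluctuations form a classical Gaussian field [11]. A mode of momentum $q$ grows with exponent

$$\int dt\,\sqrt{m^2-q^2-\lambda_\alpha}\simeq\int m\,dt-\tfrac12\xi^2(q^2+\lambda_\alpha),\qquad \xi^2\equiv\int\frac{dt}{m},$$

where we have expanded for $q^2,\lambda_\alpha\ll m^2$. Up to normalization, the field is therefore

$$T=A(x)+\epsilon F(x,z),\qquad F=\sum_{\alpha\ge1}b_\alpha A_\alpha(x)\psi_\alpha(z), \tag{3}$$

$$\epsilon=e^{-\lambda_1\xi^2/2},\qquad b_\alpha=e^{-(\lambda_\alpha-\lambda_1)\xi^2/2}.$$

All entries of $A$ and of the $A_\alpha$ are independent circular complex Gaussian fields with covariance $e^{-|x-x'|^2/4\xi^2}$.

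The string density follows from known results. Consider a stationary Gaussian matrix field on a plane, with independent entries and a common real covariance $\gamma$ whose Hessian at the origin is diagonal. The zeros of its determinant have density $N\kappa_1\kappa_2/2\pi$, where $\kappa_i^2=-\partial_i^2\ln\gamma(0)$. This is Eq. (65) of [12]; the case $N=1$ is in [13]. At fixed $z$, the string length per unit volume is twice the planar density, namely $N/2\pi\xi^2$.

The same formula counts the branes crossing a plane that contains a compact circle of radius $R$. Relative to a plane in $\mathbb R^3$, their density tends to 1 for $R\gg\xi$ and is about $2\epsilon\xi/R$ for $R\ll\xi$. However, this count cannot distinguish a wall from a wiggle on a wrapped string, and it does not see monopole charge. The following theorem addresses both.

From now on $\xi=1$. The constants $c,C>0$ depend only on $N$ and on the shape of $K$, and may change from line to line.

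**Theorem.** Let $T$ be the field (3) with $\epsilon\le1/2$, and let $U$ be a unit cube.

(i) *Walls.* Let $r\le1/2$ and $d\ge1$. The probability that a ball of radius $r$, initially centred in $U$, can be moved along a path of diameter $d$ without touching the trivial vacuum is at most $(C\epsilon/r)^{cd}$. So for $r>C\epsilon$, almost surely no such ball can be moved to infinity within a twisted vacuum.

(ii) *Monopoles.* The probability that a given union of $n$ unit cubes contains a $k$-monopole is at most $Cn\,\epsilon^{2k^2-3}$. It is zero for $k>N$.

(iii) *Clusters.* The probability that $U$ meets a connected component of $\mathcal B_2$ with diameter at least $d$ is at most $C\epsilon^6/d$ for $\epsilon\le d\le1$. It is at most $(C\epsilon^6)^{cd}$ for $d\ge1$.

(iv) *Sharpness.* Let $N\ge2$, let $K$ be a circle or a flat torus, and let $\epsilon$ be small enough. With probability at least $c\,\epsilon^5$, a given ball of radius 3 contains a 2-monopole of charge $\pm1$ and contains no monopole of diameter less than $c$.

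By Lemma 1(b), a surface that cuts no component of $\mathcal B_2$ has no monopole charge, however many components it encloses. Part (iii) therefore says that this charge is created in small neutral clusters. Part (iv) says that a cluster can nevertheless divide its charge between macroscopic branes.

## IV. Suppression of Domain Walls and Monopoles

The exponents come from a codimension count. Matrices of corank $k$ have real codimension $2k^2$, and a grid of spacing $\epsilon$ has $\epsilon^{-3}$ points per unit volume. We must make this count hold jointly in many places, while controlling the gradients.

Tile $\mathbb R^3$ by cubic blocks of side 10, and write $D^*$ for a block $D$ enlarged by 1 on every side. The blocks fall into eight parity classes. Enlarged blocks of one class are at least 8 apart.

Fix distinct blocks $D_1,\dots,D_n$ of one class, and rescale the metric of $K$ so that its first eigenvalue is one. Put

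$$Y_j^2=C\big(\|A\|^2_{H^l(D_j^*)}+\|F\|^2_{H^l(D_j^*\times K)}\big).$$

By Sobolev embedding we can choose $l$ and $C$ so that $Y_j\ge\sup\|\nabla A\|+\sup\|F\|$ over $D_j^*\times K$.

**Lemma 2.** For $k\le N$, any points $x_j\in D_j^*$ and any $\delta>0$,

$$P\big[s_k(A(x_j))\le\delta Y_j\ \text{ for all }j\big]\le(C\delta^{2k^2})^n .$$

*Proof.* **One matrix.** Let $Z$ be a fixed matrix, and let $G$ have independent complex Gaussian entries of variance $1/2$. We claim that, uniformly in $Z$,

$$P[s_k(Z+G)\le\delta]\le C\delta^{2k^2}. \tag{4}$$

Bounds of this type are standard [14], and the proof is short. If $s_k\le\delta$, then $|(Z+G)v|\le\delta|v|$ on some $k$-dimensional subspace. Choose a basis of this subspace, and let $I$ index its $k\times k$ minor of largest modulus. Cramer's rule gives a new basis

$$v_i=e_i+\sum_{j\notin I}\beta_{ij}e_j,\qquad i\in I,\quad|\beta_{ij}|\le1.$$

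So each of the $k$ columns in $I$ lies within $\sqrt N\delta$ of the span of the columns outside $I$. That span has complex codimension at least $k$. Given the outside columns, these are $k$ independent events, each of probability at most $C\delta^{2k}$. Summing over $I$ gives (4).

**Many points.** The matrix $e^{-|x_i-x_j|^2/4}$ has unit diagonal, and its off-diagonal row sums are below $1/2$. It is therefore at least $1/2$ as a quadratic form. Hence $A(x_j)=Z_j+G_j$ in law, where the $G_j$ are independent copies of $G$, independent of all the $Z_j$. By (4),

$$P\big[s_k(A(x_j))\le\delta_j\ \text{ for all }j\big]\le\prod_jC\delta_j^{2k^2}. \tag{5}$$

The same holds for any Gaussian field whose covariance is at least that of $A$.

**The factors $Y_j$.** The sum $Y^2=\sum_jY_j^2$ is a nonnegative Hermitian form in the Gaussian fields. Let $\omega_i$ be its eigenvalues relative to their covariance. There is a constant $\Lambda$ with

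$$\max_i\omega_i\le\Lambda,\qquad\sum_i\omega_i\le\Lambda n.$$

For the first bound, the $D_j^*$ are disjoint, so $Y^2$ is dominated by the Sobolev norm on all of space. Its weighted spectrum $(1+q^2+\lambda_\alpha/\lambda_1)^l\,b_\alpha^2e^{-q^2}$ is bounded. The second bound is $\langle Y_j^2\rangle\le\Lambda$, which follows from Weyl's law. Both are uniform in $\epsilon\le1/2$, since then $b_\alpha^2\le e^{1-\lambda_\alpha/\lambda_1}$.

With $\tau=1/(2\Lambda)$ we get

$$\langle e^{\tau Y^2}\rangle=\prod_i(1-\tau\omega_i)^{-1}\le e^n.$$

Reweighting by $e^{\tau Y^2}$ produces another Gaussian measure with a larger covariance, so (5) holds for it too. Now split the event according to the integers $a_j\ge1$ with $a_j-1\le Y_j<a_j$. Its probability is at most

$$e^n\sum_{a_1,\dots,a_n}\prod_je^{-\tau(a_j-1)^2}\,C(\delta a_j)^{2k^2}\le(C\delta^{2k^2})^n.\qquad∎$$

Let $E_j$ be the set of points of $D_j^*$ within $\epsilon$ of $\mathcal B_k\cap D_j^*$. Singular values are 1-Lipschitz functions of the matrix, so $s_k(A(x))\le\epsilon Y_j$ on $E_j$. Integrate Lemma 2 over $x_1,\dots,x_n$ and apply Markov's inequality to $\prod_j{\rm vol}\,E_j$. This gives, for every $v>0$,

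$$P\big[{\rm vol}\,E_j\ge v\ \text{ for all }j\big]\le\big(C\epsilon^{2k^2}/v\big)^n. \tag{6}$$

*Proof of (ii).* By Lemma 1(c), a $k$-monopole meets $\mathcal B_k$. If $\mathcal B_k$ meets a block, then ${\rm vol}\,E_j\ge\frac{4\pi}3\epsilon^3$ for that block. Apply (6) to one block at a time and add the results. ∎

*Proof of (iii).* A connected set of diameter at least $d$ has points at every distance less than $d/2$ from any one of its points. For $\epsilon\le d\le1$, take points at distances $0,2\epsilon,4\epsilon,\dots$. The balls of radius $\epsilon$ around them are disjoint, so ${\rm vol}\,E_j\ge c\,\epsilon^2d$. Equation (6) with $k=2$ and one block gives $C\epsilon^6/d$.

For $d\ge1$ we use a Peierls argument. The component meets every block of a self-avoiding chain of $J=\lceil d/40\rceil$ touching blocks, starting at the block containing $U$. There are at most $26^J$ such chains. At least $J/8$ blocks of a chain belong to one parity class, and each has ${\rm vol}\,E_j\ge c\,\epsilon^2$. By (6), the probability is at most

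$$26^J(C\epsilon^6)^{J/8}\le(C'\epsilon^6)^{cd}$$

whenever $C'\epsilon^6<1$. Otherwise there is nothing to prove. ∎

*Proof of (i).* By Lemma 1(a), the moving ball stays inside $\mathcal B_1$. It sweeps out a volume of at least $c\,r^2$ in the enlargement of every block that its centre visits. The same Peierls argument, with $k=1$ and $v=c\,r^2$, gives $(C\epsilon^2/r^2)^{cd}$. For the last statement, let $d\to\infty$ and take a countable union over $U$. ∎

## V. Charged String Loops and the Initial Monopole Density

To prove (iv), we exhibit a stable charged configuration and estimate its probability.

**The configuration.** On a flat torus, the lowest KK level contains $\cos\theta$ and $\sin\theta$, where $\theta=q\cdot z$ and $q$ is a shortest nonzero vector of the dual lattice. This vector is primitive, so $\theta$ winds once around some loop $\Gamma$. With Pauli matrices $\sigma_i$, define

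$$A_*(x)=x_1\sigma_1+(x_2-i\phi)\sigma_2+h\,\sigma_3,\qquad F_*(z)=-\cos\theta\,\sigma_3+i\sin\theta,$$

where $h=|x|^2/2$ and $\phi=x_3-h$. Since $\phi+h=x_3$, we have $\|A_*(x)\|\ge|x|/\sqrt2$.

The string $\det A_*=0$ is the plane curve $x_2=0$, $x_1^2(1+x_3)=x_3^2(1-x_3)$. It has one loop and crosses itself at the origin. The unit sphere $S=\{\phi=0\}$, centred at $e_3$, encloses the loop and passes through the crossing.

On $S$ we have $h=x_3$, so

$$A_*+\epsilon F_*=(x-\epsilon\cos\theta\,e_3)\cdot\sigma+i\epsilon\sin\theta. \tag{7}$$

This Dirac-matrix form is familiar from topological pumps [15]. It has three properties.

- Both singular values equal $[\,|x|^2(1-\epsilon\cos\theta)+\epsilon^2\,]^{1/2}$. This is at least $\rho/2$, where $\rho\equiv|x|+\epsilon$.
- The determinant is real and negative, so it does not wind in $\theta$. Hence $S$ is in the trivial vacuum.
- Up to sign, $Q_2(S,\Gamma)$ is the degree of the four-vector $(x-\epsilon\cos\theta\,e_3,\ \epsilon\sin\theta)$ on $S\times\Gamma$. This vector has two simple zeros, at $x=\pm\epsilon e_3$, and only one lies inside $S$. So $Q_2=\pm1$.

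**An event on which it is realized.** Split $\mathbb C^N=\mathbb C^2\oplus\mathbb C^{N-2}$, and let

$$\Sigma(T)=T_{11}-T_{12}T_{22}^{-1}T_{21}$$

be the Schur complement. For $N=2$, $\Sigma(T)=T$. When $T_{22}$ is near 1, the matrix $T$ is invertible exactly when $\Sigma$ is, and $T$ is then homotopic to $\Sigma\oplus1$.

Fix a small $\eta$ and then a large $M$, and take $\epsilon\le\eta/M$. Let $\mathcal E$ be the event that

1. $A$ is within $\eta$ of $A_*\oplus1$ in $C^1$ on $|x|\le4$;
2. $\|\Sigma(A(0))\|\le\eta\epsilon$;
3. $F(0,\cdot)$ is uniformly within $\eta$ of $F_*\oplus0$, and $F$ has $C^1$ norm at most $M$ over $|x|\le4$.

We claim that $P[\mathcal E]\ge c\,\epsilon^8$. Write $A(x)=e^{-|x|^2/4}A(0)+\tilde A(x)$. The field $\tilde A$ is independent of $A(0)$. It is $e^{-|x|^2/4}$ times a power series with no constant term and independent nondegenerate Gaussian coefficients. It therefore approximates any smooth function vanishing at the origin with positive probability.

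So conditions 1 and 2 cost a constant factor, times the probability that $A(0)$ is near $0\oplus1$ and obeys condition 2. That condition confines the eight real coordinates of $A_{11}(0)$ to a ball of radius of order $\eta\epsilon$, and costs $c\,\epsilon^8$.

Condition 3 is independent of $A$. Its first half has probability bounded below uniformly in $\epsilon$, because $F_*$ lies in the lowest KK level and the higher $b_\alpha$ decrease with $\epsilon$. Its second half removes at most half of this probability if $M$ is large. This proves the claim.

**The charge.** On $\mathcal E$, the blocks $T_{12}$, $T_{21}$ and $T_{22}-1$ are $O(\eta)$. The derivative of $\Sigma$ is then the projection onto the $11$ block, up to $O(\eta)$. It follows that $\Delta=\Sigma(T)-A_*-\epsilon F_*$ is $O(\eta\epsilon)$ at $x=0$ and has $x$-gradient $O(\eta)$. Therefore

$$\|\Delta\|\le C\eta\rho,\qquad\|\nabla_x\Delta\|\le C\eta\qquad(|x|\le4), \tag{8}$$

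with $C$ independent of $\eta$ and $M$. For $C\eta<1/2$, the straight homotopy from $\Sigma(T)$ to (7) is invertible on $S\times K$. Hence $S$ is a 2-monopole of charge $\pm1$.

**The charge is not on a small brane.** The singular values of $A$ are comparable to those of $\Sigma(A)\oplus1$. Conditions 1 and 2 therefore give

$$s_2(A(0))\le C\epsilon,\qquad s_2(A(x))\ge c|x|-C\epsilon\quad(|x|\le4). \tag{9}$$

Within $|x|\le4$, the set $\mathcal B_2$ is thus confined to $|x|\le CM\epsilon$. Suppose that this region contains a monopole $S'$ of diameter less than $\eta/2$. By Lemma 1 it meets $\mathcal B_2$. For small $\epsilon$, $S'$ and its interior then lie in $|x|<\eta$.

Put $\zeta=x_2-ix_3$. In $|x|<\eta$, the quadratic part of $A_*$ also obeys the bounds (8). So

$$\det\Sigma=-(\epsilon^2+x_1^2+\zeta^2)+O(\eta\rho^2),$$

and the error has $x$-gradient $O(\eta\rho)$. At any zero,

$$2|\zeta|^2\ge\epsilon^2+|x|^2-C\eta\rho^2\ge\rho^2/4.$$

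The real Jacobian of $\det\Sigma$ with respect to $(x_2,x_3)$ has modulus $4|\zeta|^2+O(\eta\rho^2)$, which is therefore nonzero. By the implicit function theorem, $x_1$ has no local maximum on the zero set.

But the zeros enclosed by $S'$ form a compact set that avoids $S'\times K$. This set is nonempty, since otherwise (1) would vanish by Stokes' theorem. So $x_1$ has a maximum on it, which is a contradiction.

**Counting positions.** Translate $\mathcal E$ to each point of a grid of spacing $C\epsilon$, inside the unit ball concentric with the given ball. By (9), the translated events are disjoint for large $C$. Each implies the conclusion of (iv), and there are at least $c\,\epsilon^{-3}$ of them. Their union has probability at least $c\,\epsilon^5$. ∎

## VI. Observational Consequences

The numbers in this section are estimates. They assume prefactors of order one, which we have not computed.

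Let $\mathcal N=\int m\,dt$ be the number of e-folds of linear growth, and take a circle of radius $R$. A sudden collision has $\xi^2=\mathcal N/m^2$. A steady approach, $m^2\propto t$, has $\xi^2=3\mathcal N/m^2$, with $m$ evaluated at the end of the linear stage. The monopole probability per correlation volume scales as

$$\epsilon^5=\exp\Big(-\frac{5\xi^2}{2R^2}\Big). \tag{10}$$

This accounts for the disagreement between [2] and [6]. The simulations of [6] start from coincident branes and quote radii $R\gtrsim7/m$. For $\mathcal N\lesssim10$ this gives $\epsilon\gtrsim0.9$, so there is no suppression.

In [2], the branes pass the critical separation with speed $v\sim10^{-4}$, and the tachyon potential gives $m^2\simeq M_s^3vt/(\sqrt2\,\pi)$. For $\mathcal N\simeq2$ we find $m\simeq0.04M_s$ and $\xi\simeq60/M_s$. With circumference $10/M_s$, this means $mR\simeq0.06$. No KK mode is then amplified at all, and the classical field contains only wrapped strings. The conclusion of [2] holds for its own parameters, but because the approach is slow, not because the horizon is large.

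Between these cases, (10) matters for $N\ge2$. A loop with net D$(p-4)$ charge cannot disappear by shrinking, much like the cycloops of [8]. Suppose each leaves a particle of mass $10^{16}$ GeV, reheating is prompt, and there is no later annihilation or dilution. The dark matter density then requires roughly

$$\epsilon^5\lesssim10^{-25}(M_s\xi)^3.$$

For $M_s\xi\sim10$ this is $\xi\gtrsim4.5R$. If KK modes are amplified, so that $mR>1$, it needs $\mathcal N\gtrsim7$ even for a steady approach. A tachyon self-coupling of order one allows fewer e-folds than that.

So a stack of branes on a torus appears to need either a slow approach or a later removal of relics. A single pair has no monopoles of this kind. If $K$ has no 1-cycles, the leading monopoles are suppressed at least as $\epsilon^{15}$.

## VII. Summary

For the Gaussian tachyon field, the statement that brane annihilation produces only cosmic strings now has a precise form. Infinite wall-bounded domains of macroscopic thickness are absent below a nonzero value of $\epsilon$. Monopoles are suppressed as $\epsilon^{2k^2-3}$ or better. The leading exponent is exactly 5 for several branes on a torus, so in that case monopole charge is rare but never absent.

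These conclusions survive any later pointwise roll $T\to Tf(T^\dagger T)$ with $f>0$, which changes neither the branes nor their charges. We have not controlled nonlinear gradient effects, gauge and bulk fields, or the later recombination of oppositely charged loops. We also do not know whether the exponents for $k\ge3$ are sharp.
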